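# A short proof of the quantitative Beurling–Helson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a continuous unimodular function on the circle that is not a constant multiple of a character. We prove that the Wiener norms of its powers satisfy $\limsup\|F^n\|_A/\log n\ge 1/\pi$. This contains the theorem of Konyagin and Shkredov, and also Kahane's conjecture, recently proved by Ohrysko. The proof takes about a page. It uses the intermediate value theorem and Hardy's classical inequality for polynomials, whose proof is included.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi ix}$. For a continuous function $f$ on $\mathbb T$ put

$$\hat f(k)=\int_0^1 f(x)e(-kx)\,dx,\qquad \|f\|_A=\sum_{k\in\mathbb Z}|\hat f(k)|\in[0,\infty].$$

Let $F$ be continuous on $\mathbb T$ with $|F|=1$. Call $F$ *linear* if $F(x)=\lambda e(\nu x)$ for a constant $\lambda$ and an integer $\nu$.

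### Previous results

Each of the following bounds on $\|F^n\|_A$ as $n\to\infty$ is known to force $F$ to be linear.

| Bound | Source |
|---|---|
| $O(1)$ | Beurling and Helson [BH], 1953 |
| $o\big((\log\log n/\log\log\log n)^{1/12}\big)$ | Lebedev [L], 2012 |
| $o\big((\log n)^{1/22}(\log\log n)^{-3/11}\big)$ | Konyagin and Shkredov [KS], 2014 |
| $O\big((\log n)^{1/8-\varepsilon}\big)$ for some $\varepsilon>0$ | Sanders [S], April 2026 |
| $o(\log n)$ | Ohrysko [O], October 2026 |

The last line was conjectured by Kahane [K] in 1962. Piecewise linear phases show that it is best possible.

### The result

**Theorem.** *Let $F$ be continuous on $\mathbb T$ with $|F|=1$. If $F$ is not linear, then*

$$\limsup_{n\to\infty}\frac{\|F^n\|_A}{\log n}\ge\frac1\pi .$$

The main theorem of [KS] is stated on $\mathbb R/2\pi\mathbb Z$. It follows at once.

**Corollary.** *Let $\varphi:\mathbb R\to\mathbb R$ be continuous, with $\varphi(t+2\pi)\equiv\varphi(t)\pmod{2\pi}$. Suppose that*

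$$\|e^{in\varphi}\|_{A(\mathbb R/2\pi\mathbb Z)}=o\left(\frac{\log^{1/22}|n|}{(\log\log|n|)^{3/11}}\right)\qquad(|n|\to\infty),$$

*or merely that these norms are $o(\log|n|)$. Then $\varphi(t)=\nu t+\varphi(0)$ for some $\nu\in\mathbb Z$.*

*Proof.* By the Theorem, $F(x)=e^{i\varphi(2\pi x)}$ is linear. So for some $\nu\in\mathbb Z$ the continuous function $\varphi(t)-\nu t-\varphi(0)$ takes values in $2\pi\mathbb Z$. It vanishes at $0$, hence everywhere. ∎

### What is new

The main contribution is the proof. We cut the phase of $F$ into thin horizontal slices near its minimum. The slices below the minimum are empty, so the generating function of the slices has no negative frequencies. The slices just above the minimum are all nonempty, by the intermediate value theorem. Hardy's inequality then bounds an average of the norms $\|F^n\|_A$ from below by a harmonic sum.

The proofs in [L], [KS] and [S] rely on simultaneous Diophantine approximation and on substantial theorems of additive combinatorics. The simplest earlier proof known to me is Ohrysko's. It uses:

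1. the non-harmonic Littlewood inequality of Jaming, Kellay and Saba, quoted as [O, Theorem 3.1], which builds on Nazarov's extension of the McGehee–Pigno–Smith solution [MPS] of Littlewood's conjecture;
2. Gelfand theory, to place the phase in the Wiener algebra and pass from integer to real powers;
3. sampling on a finite subgroup, a linear perturbation that separates the sampled values, a bound for the resulting modulations, and an analysis of the ordering of the samples.

None of these is needed here. Our frequencies are the labels of the slices, which are consecutive integers, so Hardy's original inequality suffices. We use no result from the papers in the table.

The proof also gives the absolute constant $1/\pi$, which is within a factor $2$ of optimal (Section 4). The constant in [O, Corollary 6.2] depends on $F$. That corollary bounds averages over every long block of consecutive powers, a refinement that we do not reprove.

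**Credit for ideas.** Ohrysko's proof also obtains the logarithm from a harmonic sum that starts at the lowest values of the phase, and the inequality it uses is a descendant of Hardy's. Our slices are a smoothed version of the graph of the phase, which is the object studied in [S]. The use of triangle functions and the coordinatewise application of Hardy's inequality are standard.

## 2. Classical tools

We have $\|f\|_\infty\le\|f\|_A$ and $\|fg\|_A\le\|f\|_A\|g\|_A$. The norm is unchanged by translation, by complex conjugation, and by multiplication by $\lambda e(\nu x)$ with $|\lambda|=1$ and $\nu\in\mathbb Z$.

For $0<\delta\le\frac12$, the *triangle function* $\Delta_\delta$ is the $1$-periodic function equal to $\max(0,1-|y|/\delta)$ on $[-\frac12,\frac12]$. Its Fourier coefficients are

$$\hat\Delta_\delta(0)=\delta,\qquad \hat\Delta_\delta(n)=\frac{\sin^2\pi\delta n}{\pi^2\delta n^2}\quad(n\ne0).$$

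They are nonnegative and sum to $\Delta_\delta(0)=1$. In particular $\|\Delta_\delta\|_A=1$.

The *Fejér kernel* $K_N(t)=\sum_{|j|<N}(1-|j|/N)\,e(jt)$ is nonnegative and has integral $1$ over $\mathbb T$.

The only other tool is Hardy's inequality (see [D, Chapter 3]). We recall its standard proof.

**Hardy's inequality.** *For every complex polynomial $p(z)=\sum_{j\ge0}a_jz^j$,*

$$\sum_{j\ge0}\frac{|a_j|}{j+1}\le\pi\int_0^1|p(e(t))|\,dt .$$

*Proof.* Let $p\neq0$. By considering $p(\rho z)$ with $\rho\uparrow1$, we may assume that $p$ has no zero on the unit circle. Replace each factor $z-\alpha$ of $p$ with $|\alpha|<1$ by $1-\bar\alpha z$. The resulting polynomial $q$ has no zero in the closed unit disc, and $|q|=|p|$ on the circle. So $g=\sqrt q$ and $h=p/g$ are holomorphic in a larger disc, $p=gh$, and $|g|^2=|h|^2=|p|$ on the circle.

Replace the Taylor coefficients of $g$ and $h$ by their absolute values, and call the results $G$ and $H$. Then $GH=\sum b_jz^j$ with $b_j\ge|a_j|$. For integers $m\ge1$ we have $\int_0^1(1-2t)e(mt)\,dt=i/(\pi m)$. Hence, by Cauchy–Schwarz and Parseval on the unit circle,

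$$\sum_{j\ge0}\frac{b_j}{j+1}=\pi\left|\int_0^1(1-2t)\,e(t)\,(GH)(e(t))\,dt\right|\le\pi\|G\|_2\|H\|_2=\pi\|g\|_2\|h\|_2=\pi\|p\|_1.\qquad∎$$

Now let $g_0,\dots,g_d$ be continuous functions on $\mathbb T$. Apply Hardy's inequality with $a_j=\hat g_j(k)$ and sum over $k\in\mathbb Z$. This gives

$$\sum_{j=0}^d\frac{\|g_j\|_A}{j+1}\le\pi\int_0^1\Big\|\sum_{j=0}^d e(jt)\,g_j\Big\|_A\,dt. \tag{1}$$

## 3. Proof of the Theorem

We may assume that the upper limit is finite. Let $c$ be any larger number. We must show that $\pi c\ge1$.

All large powers of $F$ have finite norm, hence so does $F=F^{n+1}\overline{F^n}$, and so do all its powers. Since $\|F^{-n}\|_A=\|F^n\|_A$, there is a constant $C$ with

$$\|F^n\|_A\le C+c\log(1+|n|)\qquad(n\in\mathbb Z). \tag{2}$$

**Step 1. Go to a minimum of the phase.** Write $F(x)=e(\nu x+u(x))$, where $\nu$ is the winding number of $F$ and $u:\mathbb T\to\mathbb R$ is continuous. Since $F$ is not linear, $u$ is not constant. The set where $u$ attains its minimum is therefore a nonempty proper closed subset of $\mathbb T$, so it contains a boundary point.

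Translate that point to $0$, drop the factor $e(\nu x)$, and subtract a constant from $u$. These changes preserve every $\|F^n\|_A$. So we may assume that

$$F=e(u),\qquad u\ge0,\qquad u(0)=0,$$

and that $u$ does not vanish identically on any neighbourhood of $0$.

Fix $r\in(0,\frac12]$ such that $u\le\frac12$ on $[-r,r]$. Fix $\varepsilon\in(0,1)$ and put

$$a=\max_{|x|\le\varepsilon r}u(x)\in(0,\tfrac12].$$

**Step 2. Slice.** Let $N$ be a positive integer and $\delta=1/(2N)$. For integers $|j|<N$ define

$$f_j(x)=\Delta_r(x)\,\Delta_\delta\big(u(x)-j\delta\big).$$

These functions have two properties.

**(a)** *If $-N<j<0$, then $f_j=0$.* Indeed, wherever $\Delta_r(x)\ne0$ we have $0\le u(x)\le\frac12$. Thus $u(x)-j\delta$ lies in $[\delta,1-\delta]$, where $\Delta_\delta$ vanishes.

**(b)** *If $0\le j<2aN$, then $\|f_j\|_A\ge1-\varepsilon$.* Indeed, $0\le j\delta<a$, so the intermediate value theorem gives an $x$ with $|x|\le\varepsilon r$ and $u(x)=j\delta$. At this point $f_j(x)=\Delta_r(x)\ge1-\varepsilon$.

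**Step 3. Apply Hardy's inequality.** For $t\in[0,1]$ put

$$P_t=\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)e(jt)\,f_j .$$

By (a), only the terms with $j\ge0$ are present. So (1) applies, and (b) gives

$$\pi\int_0^1\|P_t\|_A\,dt\ \ge\ (1-\varepsilon)\sum_{0\le j<2aN}\frac{1-j/N}{j+1}\ \ge\ (1-\varepsilon)\big(\log(2aN)-1\big). \tag{3}$$

For the last inequality, note that the sum has at most $N$ terms and that the $j$th term is at least $\frac1{j+1}-\frac1N$.

**Step 4. Bound the same integral from above.** Put $w_n=\hat\Delta_\delta(n)$. Then $w_n\ge0$, $\sum w_n=1$, and $w_n\le N/n^2$ for $n\ne0$. Expanding $\Delta_\delta$ in its Fourier series gives

$$f_j=\Delta_r\sum_{n\in\mathbb Z}w_n\,e(-jn\delta)\,F^n,\qquad\text{and hence}\qquad P_t=\Delta_r\sum_{n\in\mathbb Z}w_n\,K_N(t-n\delta)\,F^n .$$

By (2), both series converge absolutely in the norm $\|\cdot\|_A$. Since $\|\Delta_r\|_A=1$, and $K_N$ is nonnegative with integral $1$,

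$$\int_0^1\|P_t\|_A\,dt\le\sum_{n\in\mathbb Z}w_n\|F^n\|_A .$$

To estimate this average, note that

$$\log(1+|n|)\le\log N+\log(1+|n|/N)\le\log N+\sqrt{|n|/N}.$$

Splitting the sum at $|n|=N$, we also have

$$\sum_{n\in\mathbb Z}w_n\sqrt{|n|/N}\le1+2\sqrt N\sum_{n>N}n^{-3/2}\le5 .$$

Therefore (2) gives

$$\int_0^1\|P_t\|_A\,dt\le c\log N+C+5c. \tag{4}$$

The numbers $a$, $c$ and $C$ do not depend on $N$. Compare (3) with (4), divide by $\log N$, and let $N\to\infty$. This gives $\pi c\ge1-\varepsilon$. As $\varepsilon$ was arbitrary, $\pi c\ge1$. ∎

## 4. Two complements

Neither is needed for the Theorem.

**The constant cannot exceed $2/\pi$.** Take the standard example $F(x)=e(|x|)$ for $|x|\le\frac12$, and let $n\ge1$. Direct integration gives

$$\widehat{F^n}(\pm n)=\frac12,\qquad \widehat{F^n}(k)=\frac i\pi\Big(\frac1{n-k}+\frac1{n+k}\Big)\quad\text{if $n-k$ is odd},$$

and all other coefficients vanish. The range $|k|<n$ contributes $\frac2\pi\sum_{l=1}^n\frac1{2l-1}$ to the norm. The sum over $|k|>n$ telescopes to the same value. Hence

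$$\|F^n\|_A=1+\frac4\pi\sum_{l=1}^n\frac1{2l-1}=\frac2\pi\log n+O(1).$$

**A uniform inequality for real powers.** If real powers are allowed, the cutoff $\Delta_r$ and the Fejér kernel can both be dropped.

**Proposition.** *Let $\sigma(s)=\big(\frac{\sin\pi s}{\pi s}\big)^2$. For every continuous $u:\mathbb T\to\mathbb R$,*

$$\int_{\mathbb R}\sigma(s)\,\|e(su)\|_A\,ds\ \ge\ \frac1\pi\log(1+\max u-\min u).$$

*Proof.* We may assume that $u(\mathbb T)=[0,L]$. Let $\Lambda(y)=\max(0,1-|y|)$ on $\mathbb R$, whose Fourier transform is $\sigma$. For $j\in\mathbb Z$ put $g_j=\Lambda(u-j)$. Then $g_j=0$ for $j<0$ and for $j\ge L+1$, while $\|g_j\|_A\ge1$ for $0\le j\le L$.

The continuous $1$-periodic function $y\mapsto\sum_j\Lambda(y-j)e(-t(y-j))$ has the summable Fourier coefficients $\sigma(t+m)$, $m\in\mathbb Z$. Evaluating its Fourier series at $y=u(x)$ gives

$$\sum_{j\ge0}e(jt)\,g_j=\sum_{m\in\mathbb Z}\sigma(t+m)\,e\big((t+m)u\big).$$

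Take norms, integrate over $0\le t\le1$, and apply (1):

$$\pi\int_{\mathbb R}\sigma(s)\|e(su)\|_A\,ds\ \ge\sum_{0\le j\le L}\frac1{j+1}\ \ge\ \log(1+L).\qquad∎$$
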